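# Flat connections on nonorientable surfaces in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a nonorientable counterpart of the Laumon–Rapoport inversion formula for $U(n)$, $Sp(n)$ and $SO(2n+1)$, in every rank and genus. It gives closed formulas for the equivariant Poincaré series of the space of flat connections for $U(4)$, $U(5)$, $SU(4)$, $SU(5)$, $Sp(2)$, $SO(5)$, $SO(6)$ and $SO(7)$. It also disproves Baird's equivariant formality conjecture.

## 1. Introduction

Let $\Sigma$ be the connected sum of $g+1$ copies of $\mathbb{RP}^2$, where $g\ge0$. For a compact connected Lie group $G$, put $X_G=\operatorname{Hom}(\pi_1\Sigma,G)$. Let $P^G$ be the Poincaré series of $H^*_G(X_G)$, with all components taken together. Coefficients are rational unless stated otherwise.

### Known results

On an orientable surface, the Atiyah–Bott recursion [AB] can be inverted ([LR], [HL2, §4.3]). On nonorientable surfaces, Ho and Liu [HL1, HL2] described the Yang–Mills strata for the classical groups. That stratification is not perfect in general, and their description does not determine $P^G$.

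To my knowledge, the best later results are these.

- Baird computed $P^G$ for $SU(2)$ and $U(2)$ [B1], and for $SU(3)$ and $U(3)$ [B3, B4]. The rank three formulas were conjectured in [HL3]. The case of $\mathbb{RP}^2$ is known for all $G$ [B2].
- The mechanism behind these formulas, antiperfection, fails for $U(n)$ when $n\ge4$ [B3]. For some other groups, [B4] gives conjectural formulas.
- Baird conjectured that $X_G$ is equivariantly formal, that is, $H^*_G(X_G)$ is free over $H^*(BG)$. He proved this in the cases above and showed that it can fail for variants with a puncture. A computer-based counterexample for $SU(5)$ and the Klein bottle was withdrawn [B4, §1.2].

### New results

Put $a_k=(1+t^k)^g$ and $b_0=1$. We treat three families of groups.

| type | $G_n$ | $\varepsilon$ | $\lambda_n(q,m)$ | $b_n$ for $n\ge1$ |
|---|---|---|---|---|
| U | $U(n)$ | 2 | $2(n-q)m+q(2n-3q)(g-1)$ | $2\prod_{i=1}^n\frac{a_{2i-1}}{1-t^{2i}}$ |
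| Sp | $Sp(n)$ | 1 | $(2n-q+1)m+\frac{q(4n-3q+1)}2(g-1)$ | $\prod_{i=1}^n\frac{a_{4i-1}}{1-t^{4i}}$ |
| SO | $SO(2n+1)$ | 1 | $(2n-q)m+\frac{q(4n-3q+1)}2(g-1)$ | $2\prod_{i=1}^n\frac{a_{4i-1}}{1-t^{4i}}$ |

In §3 we define, in each type, graded vector spaces $Q_{q,m}$ with Poincaré series $Q_{q,m}(t)$. They are built from bundles of rank $q$ and degree $m$ on the orientation cover $C$ of $\Sigma$. They involve no semistability condition and do not depend on $n$.

**Theorem A.** For all $n$ and $g$,
$$P^{G_n}=b_n+\sum_{1\le q\le n/\varepsilon}\Pi_q,\qquad \Pi_q=b_{n-\varepsilon q}\sum_{m\ge1}t^{\lambda_n(q,m)-1}\,Q_{q,m}(t).$$
In type U, $Q_{q,m}$ is the cohomology of the Hall algebra complex of Proposition 6, which is finite-dimensional in each degree.

Let $\varrho\in\{0,1\}$ be the parity of $g$. Define
$$h_m=\sum_{l=0}^{g-m}\left[\binom{2g}{l}-\binom{2g}{l-2}\right]t^{3l}\prod_{i=1}^3\frac{1-t^{2(g-m-l+i)}}{1-t^{2i}},$$
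so that $h_m=0$ for $m>g$.

**Theorem B.** The following formulas for $\Pi_q$ hold for all $n\ge\varepsilon q$. In type U,
$$\Pi_1=\frac{t^{(2n-3)g}a_1^2\,b_{n-2}}{(1-t^2)(1-t^{2n-2})},$$
$$\Pi_2=\frac{t^{(2n-6)(2g-1)}a_1^2\,b_{n-4}}{1-t^2}\left[\frac{1}{(1-t^2)(1-t^4)}\left(\frac{t^{2g}a_1^2}{1-t^{2n-6}}-\frac{a_3^2}{1-t^{2n-4}}\right)+(1+t)\sum_{m=1}^g t^{(2n-4)(m-1)}h_m\right].$$
In type Sp,
$$\Pi_1=\frac{t^{(2n-1)g+2n\varrho}a_1\,b_{n-1}}{1-t^{4n}},\qquad \Pi_2=\frac{t^{(4n-4)g+2\varrho}a_1^2\,b_{n-2}}{(1-t^4)(1-t^{4n-4})}.$$
In type SO, $\Pi_q=0$ for every odd $q$, and
$$\Pi_2=\frac{t^{(4n-5)g}a_1a_3\,b_{n-2}}{(1-t^4)(1-t^{4n-4})}.$$

These give $P^G$ in closed form for $U(4)$, $U(5)$, $Sp(2)$, $SO(5)$ and $SO(7)$. For example,
$$P^{SO(5)}=\frac{2a_3a_7}{(1-t^4)(1-t^8)}+\frac{t^{3g}a_1a_3}{(1-t^4)^2}.$$
The groups $SU(4)$, $SU(5)$ and $SO(6)$ follow in §7. For $U(2)$, $U(3)$ and $Sp(1)$ we recover Baird's formulas.

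**Theorem C.** Let $g\ge1$. Then $X_G$ is not equivariantly formal for $G=U(n)$ or $Sp(n)$ with $n\ge4$, for $SU(n)$ with $n\ge5$, or for $SO(n)$ with $n\ge8$. If $g\ge2$, it is not equivariantly formal for $SU(4)$ either.

I do not obtain a closed form for general $Q_{q,m}$ with $q\ge3$. Theorem A does not cover the even orthogonal or exceptional groups.

**Method and credit.** We replace the Morse stratification by a resolution that uses all flags of positive-degree isotropic subbundles, and we prove that its filtration by the largest member is perfect. The construction combines Vassiliev's topologized order complexes [Va] with the idea of Orlik's complex for period domains [Or]. Comparison with a subgroup through an Euler class is the idea of Baird's proof for $U(3)$ [B3]. We combine it with a degree argument in one higher rank. Section 6 extends computations of Zagier [Za] and King–Newstead [KN], which correspond to $m=1$.

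## 2. Preliminaries

### Moduli stacks

A conformal structure on $\Sigma$ makes $C$ a curve of genus $g$ with a free antiholomorphic involution $\sigma$. Write $V^\sigma=\sigma^*\overline V$. A *real* or *quaternionic* structure on a holomorphic bundle is an antilinear lift $\tau$ of $\sigma$ with $\tau^2=1$ or $\tau^2=-1$, respectively.

Let $\mathcal M_n$ be the stack of the following holomorphic bundles $E$ on $C$.

- Type U: rank $n$, with a perfect hermitian pairing $E\otimes E^\sigma\to\mathcal O$.
- Type Sp: symplectic of rank $2n$, with a compatible quaternionic structure.
- Type SO: special orthogonal of rank $2n+1$, with a compatible real structure.

This is the stack of real points of a smooth algebraic stack. It is homotopy equivalent to the disjoint union of the classifying spaces of the gauge groups of the $G_n$-bundles on $\Sigma$. Its Poincaré series is therefore $b_n$ [HL2, §2]. The Yang–Mills flow retracts the semistable connections equivariantly onto the flat ones [Da, Rå, HL1], so
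$$H^*(\mathcal M_n^{ss})=H^*_{G_n}(X_{G_n}).$$

Let $\mathcal L\simeq X_{U(1)}\times BU(1)$ be the stack of hermitian line bundles. It has two components, and $H^*(\mathcal L)=H^*(X_{U(1)})[y]$. The inclusion $G_{n'}\times U(1)^s\subset G_{n'+s}$ gives a map
$$\phi:\mathcal M_{n'}\times\mathcal L^s\to\mathcal M_{n'+s},\qquad (E',L_1,\dots,L_s)\mapsto E'\oplus E''.$$
Here $E''=\bigoplus L_i$ in type U, and $E''=\bigoplus(L_i\oplus L_i^{-1})$ otherwise. Every $L_i$ has degree zero.

**Lemma 1** (compare [B1]). Let $R=H^*(BG_n)\subset\mathbb Q[y_1,\dots,y_n]$, and let $\Delta$ be the product of the positive roots. The cohomology of a component of $\mathcal M_n$ is free over $R$. Restriction to a component of $\mathcal L^n$ above it becomes an isomorphism after extending scalars to $\mathbb Q[y][\Delta^{-1}]$. In particular, $H^*(\mathcal M_n)\to H^*(\mathcal L^n)$ is injective.

*Proof.* By Thom's theorem [HL2, §2], the source is freely generated by the basic invariants $p_k(y)$ and their $g$ odd Künneth components. The latter restrict to $\sum_i(\partial p_k/\partial y_i)\eta_{ij}$, where the $\eta_{ij}$ are the odd generators of the target. The Jacobian of the $p_k$ is a nonzero multiple of $\Delta$. Finally, every $G_n$-bundle on $\Sigma$ reduces to the maximal torus. ∎

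Let $\mathcal B_{q,m}$ be the stack of holomorphic (type U), quaternionic (type Sp) or real (type SO) bundles of rank $q$ and degree $m$. Quaternionic bundles exist exactly when $m\equiv q(g+1) \pmod 2$, and real bundles exactly when $m$ is even. Each nonempty $\mathcal B_{q,m}$ is connected [BHH]. The stack $\mathcal B_{1,m}$ has the homotopy type of $(S^1)^{2g}\times BU(1)$ in type U, and of $(S^1)^g\times B(\mathbb Z/2)$ otherwise.

The fibre of $\det:\mathcal B_{q,m}\to\mathcal B_{1,m}$ is a space of sections of a $BSU(q)$-bundle over a surface, so it is simply connected. (In type Sp the determinant is real when $q$ is even.) By Thom's theorem, its cohomology is freely generated by Künneth components of $c_2,\dots,c_q$. In types Sp and SO, these components of $c_i$ are taken along $\Sigma$, with coefficients in the $i$-th power of the orientation system. They extend over $\mathcal B_{q,m}$, so Leray–Hirsch gives
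$$H^*(\mathcal B_{q,m};\chi)=0\quad\text{for every nontrivial rank one local system }\chi.\tag{1}$$
It also shows that $\mathcal B_{2,m}$ has series $a_1^2a_3^2/((1-t^2)^2(1-t^4))$ in type U, and $a_1a_3/(1-t^4)$ otherwise.

### Flags and orientations

Call a subsheaf of $E$ *admissible* if it is isotropic and, in types Sp and SO, $\tau$-invariant. In these two types, all subsheaves below are understood to be invariant.

Let $\mathcal Y_\nu$ be the smooth stack of bundles $E$ with a flag $F_1\subset\dots\subset F_k$ of admissible subbundles, whose ranks and degrees are prescribed by $\nu$. Passing to the associated graded bundle is a tower of vector bundle stacks. It is thus a homotopy equivalence from $\mathcal Y_\nu$ to the product of the stacks $\mathcal B$ of the $F_i/F_{i-1}$ and the stack $\mathcal M$ of $E_0=F_k^\perp/F_k$. In type SO, we multiply the real structure of $E_0$ by $(-1)^{\operatorname{rk}F_k}$, so that it preserves the volume form.

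The virtual normal bundle of $\mathcal Y_\nu\to\mathcal M_n$ is $-R\Gamma(C,V)^\tau$. Here $V$ is the real bundle with fibre $\mathfrak g/\mathfrak p$, and $\mathfrak p$ is the stabilizer of the flag. The anticanonical bundle of a flag variety is ample, so Riemann–Roch gives the rank of the normal bundle in the form
$$\lambda_\nu=(g-1)\operatorname{rk}V+\sum_i n_i\deg F_i,\qquad n_i\in\mathbb Z_{\ge1}.\tag{2}$$
For a single subbundle $F$ of rank $q$ and degree $m$, write $\mathcal Y_{q,m}$. The graded pieces of $V$ are then:

- $F^*\otimes E_0$, its conjugate, and $F^*\otimes (F^\sigma)^*$ in type U;
- $F^*\otimes E_0$ and $\operatorname{Sym}^2F^*$ in type Sp;
- $F^*\otimes E_0$ and $\Lambda^2F^*$ in type SO.

This gives $\lambda_\nu=\lambda_n(q,m)$.

The determinant identifies the fundamental group of a stack of real bundles with $H^1(\Sigma;\mathbb Z^{or})=H_1(\Sigma;\mathbb Z)$. Let $w$ be the sign local system defined by $w_1(\Sigma)$. It is multiplicative under tensor products of line bundles. We define $w$ for quaternionic bundles through the determinant as well, translating by a fixed quaternionic line bundle if necessary.

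**Lemma 2.** In any family of real bundles $V$, the orientation system of $R\Gamma(C,V)^\tau$ is $w(\det V)$.

*Proof.* It suffices to check this on loops in the stack of real bundles. The twisted Chern class of the family $\mathcal O(p+\sigma p)$ is dual to the diagonal of $\Sigma\times\Sigma$. So the class of a loop $\ell$ in $\Sigma$ is represented by a family $V'\oplus L(p+\sigma p)$, where $V'$ and $L$ are fixed and $\{p,\sigma p\}$ runs along $\ell$.

The index of this family differs from a constant one by the real plane $(L(p+\sigma p)|_{p+\sigma p})^\tau$. This plane is oriented by projection to the complex fibre at $p$, and it is oppositely oriented by projection to the fibre at $\sigma p$. The monodromy is therefore $w_1(\ell)$. ∎

The norm $N\mapsto N\otimes N^\sigma$ induces $H_1(C)\to H_1(\Sigma)$ on fundamental groups, and the image of this map is $\ker w_1$. Consequently the normal orientation system of $\mathcal Y_{q,m}$ is pulled back from a system $o$ on $\mathcal B_{q,m}$ that does not depend on $n$:
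$$o=\mathbb Q\ \text{ (U)},\qquad o=w^{q+1}\ \text{ (Sp)},\qquad o=w^q\ \text{ (SO)}.$$
For type U, compare [HLR].

### Bivariant cohomology

All our stacks are increasing unions of bounded open substacks, each the quotient of a finite-dimensional locally compact Hausdorff space by a Lie group. We use equivariant sheaves [BL] on these substacks and pass to the inverse limit. The groups at each stage are finite-dimensional in each degree, so exactness is preserved.

For a representable map $\pi:\mathcal Z\to\mathcal X$ and a local system $\chi$ on $\mathcal X$, put
$$H^j(\mathcal Z/\mathcal X;\chi)=\operatorname{Ext}^j_{\mathcal X}(R\pi_!\mathbb Q,\chi).$$
We use the following standard properties [FM].

- **(P1)** These groups have proper pushforwards. A closed substack $\mathcal Z'\subset\mathcal Z$ gives a long exact sequence with terms $H^*(\mathcal Z'/\mathcal X)\to H^*(\mathcal Z/\mathcal X)\to H^*((\mathcal Z\setminus\mathcal Z')/\mathcal X)$. All these maps are $H^*(\mathcal X)$-linear and commute with pullback along any $\mathcal X'\to\mathcal X$.
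- **(P2)** The groups vanish if $\pi$ factors as $\mathcal Z\to\mathcal Y\to\mathcal X$ and the fibres of the first map have $H_c^*=0$.
- **(P3)** Suppose $\pi$ factors through a representable map $\mathcal Y\to\mathcal X$ of smooth stacks, whose virtual normal bundle has rank $\lambda$ and orientation system $o'$. Then $H^j(\mathcal Z/\mathcal X;\chi)=H^{j-\lambda}(\mathcal Z/\mathcal Y;\chi\otimes o')$. If $\mathcal X'\to\mathcal X$ meets $\mathcal Y$ cleanly, then pullback becomes restriction to $\mathcal Y\times_{\mathcal X}\mathcal X'$ followed by multiplication by the Euler class of the excess bundle.

## 3. The resolution

Let $\Omega$ be a poset that is a finite disjoint union of finite-dimensional compact Hausdorff spaces $\Omega_r$, called its levels. Assume that the order is closed and that strict inequality raises the level.

Let $\operatorname{Cone}\Omega$ be the space of formal sums $\sum t_ix_i$ with $x_1<\dots<x_k$, $t_i>0$ and $k\ge0$. It is topologized as a closed subspace of the product of the infinite cones on the $\Omega_r$. The cone of the empty poset is a point.

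**Lemma 3.** Suppose that some $h\in\Omega$ has a greatest lower bound $x\wedge h$ with every $x\in\Omega$. Then $H_c^*(\operatorname{Cone}\Omega)=0$. The same holds with least upper bounds.

*Proof.* We use induction on the number of levels. The space $\operatorname{Cone}(\Omega_{\le h})=\operatorname{Cone}(\Omega_{<h})\times[0,\infty)$ has $H_c^*=0$. This settles the case of one level.

Let $\Omega^{(r)}$ be the union of $\Omega_{\le h}$ and the levels at most $r$. A point of $\operatorname{Cone}\Omega^{(r)}\setminus\operatorname{Cone}\Omega^{(r-1)}$ has a largest member $x\not\le h$ of level $r$, which depends continuously on the point. The fibre over $x$ is $\mathbb R_{>0}\times\operatorname{Cone}(\Omega_{<x})$. The poset $\Omega_{<x}$ has fewer levels and satisfies the hypothesis with $x\wedge h$ in place of $h$. So all these fibres have $H^*_c=0$, and the first claim follows. For the second, reverse the order. ∎

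Let $\Omega(E)$ be the poset of admissible subbundles of $E$ of positive degree, with rank as level. To topologize it in families, start with the admissible *subsheaves* of a given rank and positive degree. Over a bounded family they form a closed subset of a finite union of Quot schemes. Then identify subsheaves that have the same saturation.

Inclusion of saturations is a closed condition, by semicontinuity of the generic rank. The quotient is therefore Hausdorff and proper over the base, and its order is closed. The locus of degree at least $d$ is closed. The locus of degree exactly $d$ has its usual topology, because the space of subbundles of degree $d$ maps to it by a proper bijection.

For $F\in\mathcal B_{q,m}$, define in the same way the poset $\Omega'(F)$ of *proper* subbundles of positive degree. Let
$$\mathcal C_n\to\mathcal M_n,\qquad \mathcal D_{q,m}\to\mathcal B_{q,m}$$
be the stacks with fibres $\operatorname{Cone}\Omega(E)$ and $\operatorname{Cone}\Omega'(F)$. For $q,m\ge1$, define
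$$Q_{q,m}=H^*(\mathcal D_{q,m}/\mathcal B_{q,m};o).$$

For a bundle $W$, let $W^+$ be the step of its Harder–Narasimhan filtration that collects the positive slopes. Call $W$ *ample* if $W^+=W$. All slopes of $W/W^+$ are nonpositive, so $\deg(F\cap W^+)\ge\deg F$ for every subbundle $F$. The subbundle $E^+$ is admissible, since it is canonical and there is no nonzero map from an ample bundle to the dual of an ample bundle.

Applying Lemma 3 with $h=E^+$ or $h=F^+$ gives two conclusions.

- **(a)** The fibre of $\mathcal C_n$ is a point over semistable $E$, and has $H_c^*=0$ otherwise. So $R\pi_!\mathbb Q$ is the extension by zero of the constant sheaf on $\mathcal M_n^{ss}$, and
$$H^*(\mathcal C_n/\mathcal M_n)=H^*(\mathcal M_n^{ss}).$$
- **(b)** If $F$ is not ample, then $H_c^*(\operatorname{Cone}\Omega'(F))=0$. So $Q_{q,m}$ may be computed over the open substack $\mathcal B^+_{q,m}$ of ample bundles.

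The stack $\mathcal C_n$ is stratified by the $\mathbb R_{>0}^k\times\mathcal Y_\nu$. By (P3), such a stratum contributes only in degrees at least $\lambda_\nu-k$, and the same is true over any open substack. By (2), only finitely many strata contribute below a given degree. The filtrations below are therefore finite in each degree.

Let $\mathcal C_n^{\le q}$ be the closed substack on which all members of the flag have rank at most $q$. Put $\mathcal N_n^q=\mathcal C_n^{\le q}\setminus\mathcal C_n^{\le q-1}$, so that $\mathcal N_n^0=\mathcal M_n$.

For $q\ge1$, filter $\mathcal N_n^q$ by the closed substacks on which the largest member $F$ has degree at least $m$. The pieces are
$$\mathcal N_n^{q,m}=\mathbb R_{>0}\times(\mathcal D_{q,m}\times_{\mathcal B_{q,m}}\mathcal Y_{q,m}).$$
By (P3) and the Künneth formula,
$$H^*(\mathcal N_n^{q,m}/\mathcal M_n)\cong Q_{q,m}\otimes H^*(\mathcal M_{n-\varepsilon q}),\tag{3}$$
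where degrees on the right are raised by $\lambda_n(q,m)-1$.

**Lemma 4.** Consider a stratum of $\mathcal D_{q,m}$ whose flag divides $F$ into successive quotients of ranks $r_1,\dots,r_k$. In type Sp it contributes zero to $Q_{q,m}$ unless all $r_i$ are odd. In type SO it contributes zero unless all $r_i$ are even. In the remaining cases its coefficient system is trivial.

*Proof.* Let $D_i$ be the quotients. The virtual normal bundle of the flag stack over $\mathcal B_{q,m}$ is $-R\Gamma(\bigoplus_{i<j}D_i^*\otimes D_j)^\tau$. By Lemma 2, its orientation system along the $i$-th factor is $w^{q-r_i}$. Tensoring with $o$ gives $w^{r_i+1}$ in type Sp and $w^{r_i}$ in type SO. Now use (1). ∎

In particular, $Q_{q,m}=0$ in type SO for odd $q$. We disregard these pieces from now on.

## 4. Perfection of the filtration

### Comparison of ranks

Fix $q$, put $n'=\varepsilon q$, and consider $\phi:\mathcal M_{n'}\times\mathcal L^s\to\mathcal M_{n'+s}$. Every ample subbundle of $E'\oplus E''$ lies in $E'$, because $E''$ is a sum of line bundles of degree zero.

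By (b) and (P2), the closed inclusion
$$\mathcal C_{n'}\times\mathcal L^s\subset\phi^*\mathcal C_{n'+s}$$
therefore induces an isomorphism on bivariant cohomology for each piece of the filtration. The same then holds for each locally closed union of pieces. We obtain restriction maps $\phi^*$ from the groups in rank $n'+s$ to the groups in rank $n'$ tensored with $H^*(\mathcal L^s)$. They commute with all maps in the long exact sequences.

**Lemma 5.** For $q\ge1$, restriction on the piece (3) is
$$Q_{q,m}\otimes H^*(\mathcal M_s)\to Q_{q,m}\otimes H^*(\mathcal L^s),\qquad a\otimes b\mapsto e_m\cdot(a\otimes\phi^*b).$$
Up to sign on each component, $e_m$ is a product of $s$ factors. The $i$-th factor is a monic polynomial in $y_i$ of degree $m+q(g-1)$. In particular, this restriction is injective.

*Proof.* Work over $\mathcal B_{q,m}^+$. There, the fibre product of $\mathcal Y_{q,m}$ with $\phi$ is the product of $\mathcal L^s$ with the corresponding stack in rank $n'$. The two virtual normal bundles differ by $-\bigoplus_iR\Gamma(C,F^*\otimes L_i)$, regarded as a real virtual bundle.

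Since $H^0(F^*\otimes L_i)=0$, the intersection is clean, with excess bundle $\bigoplus_iH^1(F^*\otimes L_i)$. The $i$-th summand has complex rank $m+q(g-1)$, and the automorphisms of $L_i$ act on it with weight one. So (P3) gives the formula. Multiplication by a monic polynomial is injective, and Lemma 1 completes the proof. ∎

### Step 1: the filtration by degree

Fix $q\ge1$. Let $E_r(s)$ be the spectral sequence of the filtration of $\mathcal N^q_{n'+s}$ by $m$. Its differential $d_r$ raises $m$ by $r$. We show by induction on $r\ge1$ that $d_r=0$ for all $s$.

Suppose the earlier differentials vanish, so that $E_r(s)=E_1(s)$. Let $a\in Q_{q,m}$, and consider $a\otimes1\in E_r(1)$. Lemma 5 gives
$$e_{m+r}\cdot(1\otimes\phi^*)\big(d_r(a\otimes1)\big)=(d_r\otimes1)\big(e_m\cdot(a\otimes1)\big)$$
in $Q_{q,m+r}\otimes H^*(X_{U(1)})[y]$. On the right, $d_r$ is the differential of $E_r(0)$.

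Put $N=m+q(g-1)$. The left side is either zero or of degree at least $N+r$ in $y$. The right side has degree at most $N$, and its coefficient of $y^N$ is $\pm d_ra$. Hence both sides vanish and $d_ra=0$.

Thus $d_r=0$ on $E_r(0)$. By the injectivity in Lemma 5, $d_r=0$ on every $E_r(s)$. This completes the induction.

It follows that $H^*(\mathcal N_n^q/\mathcal M_n)$ has Poincaré series $\Pi_q$. Moreover, restriction to $\mathcal M_{\varepsilon q}\times\mathcal L^{n-\varepsilon q}$ is injective on this group, since it is injective on the associated graded. By Lemma 1, this injectivity also holds for $q=0$.

### Step 2: the filtration by rank

We claim that every map $H^*(\mathcal C_n^{\le q}/\mathcal M_n)\to H^*(\mathcal C_n/\mathcal M_n)$ is injective. Otherwise, choose the least $q$ for which there is a nonzero element $z$ in the kernel. By minimality, the image $\bar z$ of $z$ in $H^*(\mathcal N_n^q/\mathcal M_n)$ is nonzero.

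Restrict to $\mathcal M_{\varepsilon q}\times\mathcal L^{n-\varepsilon q}$. An object of $\mathcal M_{\varepsilon q}$ has no isotropic subbundle of rank greater than $q$, so $\mathcal C_{\varepsilon q}^{\le q}=\mathcal C_{\varepsilon q}$. Therefore $\phi^*z=0$, and hence $\phi^*\bar z=0$. This contradicts Step 1.

So all connecting maps vanish. Together with (a), this proves the formula in Theorem A. ∎

## 5. The spaces $Q_{q,m}$

### Type U in arbitrary rank

For a nonzero class $\nu=(r,d)$ of coherent sheaves on $C$, let $\mathcal H_\nu$ be the cohomology of the stack $\operatorname{Coh}_\nu$. It is generated by tautological classes and is pure [He].

The cohomological Hall product $\mathcal H_\nu\otimes\mathcal H_{\nu'}\to\mathcal H_{\nu+\nu'}$ pulls back to the stack of short exact sequences with subsheaf of class $\nu$, and pushes forward to the middle term (see for instance [JL]). It raises degree by $2c(\nu,\nu')$, where
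$$c(\nu,\nu')=(g-1)rr'+dr'-d'r.$$

**Proposition 6.** In type U, $Q_{q,m}$ is isomorphic to the cohomology of the complex
$$\bigoplus\mathcal H_{\nu_1}\otimes\dots\otimes\mathcal H_{\nu_k}.$$
The sum runs over all sequences with sum $(q,m)$ for which every partial sum has positive degree and $\nu_k$ has positive rank. Degrees in a summand are raised by $2\sum_{i<j}c(\nu_i,\nu_j)-(k-1)$. The differential is the alternating sum of the products of adjacent factors. The complex is finite-dimensional in each degree.

*Proof.* For $F\in\operatorname{Coh}_{q,m}$, let $\widetilde\Omega(F)$ be the poset of all subsheaves of positive degree and rank less than $q$. Its levels are Quot schemes, ordered lexicographically by rank and degree. If $F$ has nonzero torsion, apply Lemma 3 with least upper bounds and with $h$ the torsion subsheaf. This shows that the cone has $H^*_c=0$.

If $F$ is locally free, saturating the members and adding the weights of equal saturations gives a proper map $\operatorname{Cone}\widetilde\Omega(F)\to\operatorname{Cone}\Omega'(F)$. The fibre over $\sum t_iF_i$ is contractible. Indeed, move the weights of the subsheaves of largest rank linearly onto their common saturation, and then treat the other ranks in decreasing order. So the cones of $\widetilde\Omega$ over $\operatorname{Coh}_{q,m}$ also compute $Q_{q,m}$.

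Filter these cones by the length of the flag. The stacks of flags of subsheaves are smooth, are proper over $\operatorname{Coh}_{q,m}$, and are homotopy equivalent to $\prod\operatorname{Coh}_{\nu_i}$. So $(E_1,d_1)$ is the stated complex.

This is the spectral sequence of a semisimplicial diagram of proper algebraic maps, so it respects weights [De]. A term with $k$ factors and total degree $j$ is pure of weight $j+k-1$. The source and target of $d_r$ thus have different weights for $r\ge2$, and the sequence degenerates at $E_2$.

It remains to prove finiteness, which also gives convergence. Write $\nu_i=(r_i,d_i)$ and $D_i=d_1+\dots+d_i>0$. Summation by parts gives
$$\sum_{i<j}c(\nu_i,\nu_j)=S+O(1),\qquad S=\sum_{i<k}D_i(r_i+r_{i+1}),$$
where the bound depends only on $q$, $m$ and $g$. A maximal run of rank zero entries ending at $i$ has length at most $D_i$ and is followed by $r_{i+1}\ge1$. Hence $k\le q+S$, and the degree shift is at least $S-O(1)$. Only finitely many sequences have bounded $S$. ∎

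This completes the proof of Theorem A.

### Ranks one and two

We have $Q_{1,m}=H^*(\mathcal B_{1,m};o)$. Its series is $a_1^2/(1-t^2)$ in type U. In type Sp it is $a_1$ for $m\equiv g+1\pmod 2$, and zero otherwise. In type SO, Lemma 4 gives $Q_{2,m}=H^*(\mathcal B_{2,m})$, with series $a_1a_3/(1-t^4)$ for even $m$.

Now let $q=2$ in type U or Sp. Put $\mathcal B=\mathcal B_{2,m}$, and let $\mathcal S\to\mathcal B$ be the stack with fibres $\Omega'(F)$. There is an exact sequence
$$H^j(\mathcal S/\mathcal B;o)\to H^j(\mathcal B;o)\to Q^j_{2,m}\to H^{j+1}(\mathcal S/\mathcal B;o)\to H^{j+1}(\mathcal B;o),\tag{4}$$
whose outer maps are proper pushforwards.

Let $\mathcal S^d\simeq\mathcal B_{1,d}\times\mathcal B_{1,m-d}$ be the stratum of line subbundles of degree $d\ge1$. Its virtual real codimension is $2(2d-m+g-1)$ in type U and $2d-m+g-1$ in type Sp. Its coefficient system is trivial, by Lemma 4 in type Sp.

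Let $\mathcal Q_d$ be the smooth stack of line subsheaves $L\subset F$ of degree $d$. It maps properly to $\mathcal S^{\ge d}$, and the map is an isomorphism over $\mathcal S^d$. The complement of $\mathcal S^d$ in $\mathcal Q_d$ has real codimension two, so the coefficient system is trivial on $\mathcal Q_d$ too.

Every cohomology class on $\mathcal S^d$ extends to $\mathcal Q_d$ by means of the map $(L,\det F\otimes L^{-1})$. Pushing forward, it lifts to $\mathcal S^{\ge d}$. Hence the filtration by $d$ is perfect, and these lifts span $H^*(\mathcal S/\mathcal B;o)$.

In type Sp, $H^*(\mathcal B;o)=0$ by (1). Summing over $d=1+\varrho,3+\varrho,\dots$ in (4) gives
$$Q_{2,m}(t)=\frac{t^{g+2\varrho-m}a_1^2}{1-t^4}\qquad(m\text{ even}).$$

In type U, the series of $H^*(\mathcal S/\mathcal B)$ is $t^{2(g+1-m)}a_1^4/((1-t^2)^2(1-t^4))$. Its image in $H^*(\mathcal B)$ is an ideal $J$. Proposition 7 below shows that $H^*(\mathcal B)/J$ has series $a_1^2h_m/(1-t^2)$. So (4) gives
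$$Q_{2,m}(t)=\frac{a_1^2}{t(1-t^2)}\left[\frac{t^{2(g+1-m)}a_1^2-a_3^2}{(1-t^2)(1-t^4)}+(1+t)h_m\right].\tag{5}$$
Substituting these series into Theorem A and summing the geometric series in $m$ gives Theorem B.

## 6. The ideal $J$

Let $\omega$ be the point class of $C$. For a vector $\xi$ of $2g$ odd classes, viewed as a class with coefficients in $H^1(C)$, define $\theta(\xi)$ by $\xi^2=-2\theta(\xi)\omega$. In a suitable basis, $\theta(\xi)=\sum_j\xi_j\xi_{j+g}$. Put $\langle\xi,\eta\rangle=\theta(\xi+\eta)-\theta(\xi)-\theta(\eta)$.

For the universal rank two bundle, write $c_1^2/4-c_2=\beta+2\psi-\alpha\omega$, and put $\gamma=\theta(\psi)$. Then
$$H^*(\mathcal B)=H^*(\mathcal B_{1,m})\otimes\mathbb Q[\alpha,\beta]\otimes\Lambda(\psi).$$
The classes $\alpha,\psi,\beta,\gamma$ have degrees $2,3,4,6$. Let $\Lambda_0^l$ be the primitive part of $\Lambda^l(\psi)$, so that
$$\Lambda(\psi)=\bigoplus_{l=0}^g\Lambda_0^l\otimes\mathbb Q[\gamma]/(\gamma^{g-l+1}).$$
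Define $f(T)=\sum_r\zeta_rT^r$ by $f(0)=1$ and
$$(1-\beta T^2)f'=(\alpha+m\beta T-2\gamma T^2)f.\tag{6}$$
Put $I_k=(\zeta_r:r\ge k)\subset\mathbb Q[\alpha,\beta,\gamma]$, which is the unit ideal for $k\le0$. Equation (6) says that
$$(r+1)\zeta_{r+1}=\alpha\zeta_r+(r+m-1)\beta\zeta_{r-1}-2\gamma\zeta_{r-2}.$$
Hence $I_k=(\zeta_k,\zeta_{k+1},\zeta_{k+2})$ for $k\ge0$, and $\gamma I_k\subset I_{k+1}$ for all $k$.

**Proposition 7.** We have $J=H^*(\mathcal B_{1,m})\otimes J'$, where $J'=\sum_l\Lambda_0^l\,I_{g-m+1-l}$. The quotient $H^*(\mathcal B)/J$ has series $a_1^2h_m/(1-t^2)$.

*Proof.* **Generators.** Let $L$ be a normalized Poincaré bundle of degree $d$, with $c_1(L)=\eta+d\omega$. Over a bounded open substack, represent $R\Gamma(C,L^{-1}\otimes F)$ on $\operatorname{Jac}^d\times\mathcal B$ by a map of vector bundles $V_0\to V_1$. Then $\mathcal Q_d$ is the zero locus, of the expected codimension, of a section of $V_1(1)$ on $\mathbb P(V_0)$.

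The powers of the hyperplane class therefore push forward to the coefficients of the negative powers of $z$ in
$$\mathcal E_d(z)=\sum_ic_i(V_1-V_0)\,z^{\operatorname{rk}V_1-\operatorname{rk}V_0-i}.$$
By §5, $J$ is the smallest ideal modulo which every $\mathcal E_d$ with $d\ge1$ is a polynomial in $z$ and $\eta$.

To compute $\mathcal E_d$, restrict to split bundles, whose Chern roots are $c_1/2\pm(x+\xi+\delta\omega)$. Then
$$\beta=x^2,\qquad\psi=x\xi,\qquad\alpha=2\theta(\xi)-2\delta x.$$
Since $\delta$ takes infinitely many values, these restrictions are jointly injective.

Translate $z$ and $\eta$ to absorb the positive-degree Künneth components of $c_1/2$. This does not affect the polynomiality condition. Grothendieck–Riemann–Roch gives
$$\mathcal E_d=\prod_\pm(z\pm x)^{g-1+d-m/2\mp\delta}\exp\frac{\theta(\pm\xi-\eta)}{z\pm x}.$$
In these variables, the solution of (6) is
$$f(T)=(1-\beta T^2)^{-m/2}\Big(\frac{1-xT}{1+xT}\Big)^{\delta}e^{2\theta(\xi)T}.$$
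Completing the square in $\eta$ yields
$$\mathcal E_d=(z^2-\beta)^{g+d-1}z^{-m}f(1/z)\exp\Big(\frac{2z}{z^2-\beta}\,\theta(\eta+\psi/z)\Big).$$
In particular, the condition for $d=1$ implies all the others.

Introduce $2g$ new odd variables $v$. The Berezin transform $\int d\eta\,e^{\langle v,\eta\rangle}(\cdot)$ is a linear isomorphism $\Lambda(\eta)\to\Lambda(v)$. We normalize it so that it sends $e^{A\theta(\eta)}$ to $A^ge^{-\theta(v)/A}$. It then sends $\mathcal E_1$ to $2^gz^{g-m}e^{-z\theta(v)/2}\,\Phi(1/z)$, where
$$\Phi(T)=f(T)e^{Tu},\qquad u=\tfrac12\beta\theta(v)-\langle\psi,v\rangle.$$
The factor $e^{-z\theta(v)/2}$ and its inverse are polynomials in $z$. So $J$ is generated by the coefficients, with respect to $v$, of the terms $[T^r]\Phi$ with $r>g-m$.

**Identification of the ideal.** The subspace $J'$ is an ideal, because $\psi_j\Lambda_0^l\subset\Lambda_0^{l+1}+\gamma\Lambda_0^{l-1}$ and $\gamma I_k\subset I_{k+1}$.

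Let $\Phi_l$ be the part of $\Phi$ of degree $l$ in $v$. Modulo $\theta(v)$,
$$[T^r]\Phi_l\equiv\zeta_{r-l}\,(-\langle\psi,v\rangle)^l/l!,$$
and the coefficients of this class span $\zeta_{r-l}\Lambda^l_0$. This proves $J'\subset J$.

For the converse, let $D$ be the Lefschetz contraction on $\Lambda(v)$, normalized by $D\theta(v)=g$. It has constant coefficients and satisfies $De^{A\theta(v)}=(gA-A^2\theta(v))e^{A\theta(v)}$. Completing the square in $u$ gives
$$2D\Phi=(g\beta T-\beta T^2u-2\gamma T^2)\Phi.$$
By (6), this can be rewritten as
$$2D\Phi=\partial_T\Phi-(\alpha+u)\Phi+\beta T\,(g-m-T\partial_T)\Phi.\tag{7}$$

We show by induction on $l$ that, modulo $J'$, $\Phi_l$ has degree at most $g-m$ in $T$. Each operator on the right of (7) preserves this degree bound. Also, (7) expresses $D\Phi_l$ in terms of the $\Phi_{l'}$ with $l'<l$. So for $r>g-m$, the term $[T^r]\Phi_l$ is killed by $D$ modulo $J'$. By the congruence above, it is also divisible by $\theta(v)$ modulo $J'$. Since $\ker D\cap\theta(v)\Lambda(v)=0$, it vanishes. This proves the formula for $J$.

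**The Hilbert series.** Let $k\ge1$. At a common zero of $I_k$, the series $f$ is a polynomial, say of degree $N$. Comparing the coefficients of $T^{N+2}$, $T^{N+1}$ and $T^N$ in (6) gives successively $\gamma=0$, $(N+m)\beta=0$ and $\alpha=0$. So $\zeta_k,\zeta_{k+1},\zeta_{k+2}$ is a regular sequence, of degrees $2k$, $2k+2$ and $2k+4$.

Moreover $\gamma^k\in I_k$, so the relation $\gamma^{g-l+1}\Lambda_0^l=0$ imposes nothing further. The quotient by $J'$ is thus
$$\bigoplus_l\Lambda_0^l\otimes\mathbb Q[\alpha,\beta,\gamma]/I_{g-m+1-l},$$
whose series is $h_m$. ∎

This completes the proof of Theorem B.

## 7. Special unitary groups, $SO(6)$, and formality

We work in type U. The two components of $\mathcal M_n$ are distinguished by $c_1\in H^2(\Sigma;\mathbb Z)=\mathbb Z/2$.

If $2q<n$, the piece (3) is divided equally between them. If $2q=n$, the underlying bundle on $\Sigma$ is the direct image of $F$. The piece then lies over the component $c_1=m+q(g+1)$ [HL1, §7.1]. So Theorem A gives the series for each topological type. Write $X^+_{U(n)}$ for the part of $X_{U(n)}$ with $c_1=0$.

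**Lemma 8.** There is an isomorphism of $H^*(BU(n))$-modules
$$H^*_{U(n)}(X^+_{U(n)})\cong H^*_{SU(n)}(X_{SU(n)})\otimes H^*((S^1)^g\times BU(1)).$$

*Proof.* Tensoring defines a Galois cover $X_{SU(n)}\times X^+_{U(1)}\to X^+_{U(n)}$. It is the pullback under $\det$ of the $n$-th power map of $X^+_{U(1)}=(S^1)^g$. It suffices to show that cohomology with coefficients in $\det^*\chi$ vanishes for every nontrivial complex character $\chi$ of $\pi_1X^+_{U(1)}=H^1(\Sigma;\mathbb Z)$.

By (a), we may check this on the strata of $\mathcal C_n$. On $\mathcal M_n$ it follows from Leray–Hirsch for $\det$. On any other stratum, restrict to a factor $\mathcal B$. There $\det$ induces the transfer $H^1(C;\mathbb Z)\to H^1(\Sigma;\mathbb Z)$ on fundamental groups. The transfer is onto, because $H^2(\Sigma;\mathbb Z^{or})\to H^2(C;\mathbb Z)$ is injective. So (1) applies. ∎

Let $L_0$ be a flat hermitian line bundle of order two with $c_1\ne0$. Tensoring by $L_0$ defines an involution $\iota$ that preserves our filtrations. Put $N_q=H^*(\mathcal N^q_n/\mathcal M_n)$.

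**Lemma 9.** If $n$ is even, $\iota$ acts on $N_q$ by $(-1)^q$.

*Proof.* It suffices to check this on $N_0$ and on the pieces (3). The action on $H^*(\mathcal M_{n-2q})$ is trivial, since it preserves the components and the rational Chern classes.

A path $L_s$ of holomorphic line bundles from $L_0$ to $\mathcal O$ deforms the action on $\mathcal D_{q,m}\to\mathcal B_{q,m}$ to the identity. What remains is the sign on the orientation of $R\Gamma(F^*\otimes(F^\sigma)^*)^\tau$. The other summands of the normal bundle are complex.

The family $L_s\otimes L_s^\sigma$ is a loop of real line bundles. The fibre of the norm map is $\mathcal L$, and $L_0$ lies in its nonidentity component. So the class of this loop is not in the image of the norm, and $w=-1$ on it. By Lemma 2, the sign is $(-1)^{q^2}$. ∎

**Corollary 10.** Put
$$Z=\frac{a_3a_5a_7}{(1-t^4)(1-t^6)(1-t^8)}+\frac{t^{6g}a_1^3}{(1-t^2)(1-t^4)^2}-\frac{t^{4g+2}a_1a_3^2}{(1-t^2)(1-t^4)(1-t^8)}+(1+t)a_1\sum_{\substack{m\ge2\\ m\text{ even}}}t^{4m+4g-6}h_m.$$
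Then
$$P^{SU(4)}=Z+\frac{t^{5g}a_1^2a_3}{(1-t^2)(1-t^4)(1-t^6)},\qquad P^{SO(6)}=2Z,\qquad P^{SU(5)}=\frac{1-t^2}{2a_1}\,P^{U(5)}.$$

*Proof.* The formulas for $SU(4)$ and $SU(5)$ follow from Lemma 8, Theorem B and (5). For $SU(4)$, the series $Z$ collects the terms with $q=0$ and $q=2$.

Since $SO(6)=SU(4)/\{\pm1\}$, the space $X_{SO(6)}$ is the quotient of $\{x_0^2\cdots x_g^2=\pm1\}\subset SU(4)^{g+1}$ by $\{\pm1\}^{g+1}$. The substitution $x_0\mapsto ix_0$ exchanges the two signs. Each element of $\{\pm1\}^{g+1}$ acts on cohomology as $1$ or as $\iota$, according to its component in $X_{U(1)}$, and both components occur. Now apply Lemma 9. ∎

### Proof of Theorem C

Let $n=4$ and $R=H^*(BU(4))$. Put $\kappa_j=\sum_i(y_i-\bar y)^j\in R$, where $\bar y$ is the mean of the $y_i$. Both $\kappa_2$ and $\kappa_3$ are coprime to $\Delta$. Choose either
$$(m,\kappa)=(g,\kappa_2),\qquad\text{or, if }g\ge2,\qquad (m,\kappa)=(g-1,\kappa_3).$$

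Work over the component of $\mathcal M_4$ with $c_1\equiv m$. Let $A$ be the $\iota$-invariant part of the cohomology of its semistable locus. By §4 and Lemma 9, there is an exact sequence of $R$-modules
$$0\to N_0\to A\to N_2\to0.$$
Only the pieces $(2,m')$ with $m'\equiv m\pmod 2$ occur in $N_2$.

Since $m\le g$, the class of $1$ in $H^*(\mathcal B_{2,m})/J\subset Q_{2,m}$ is nonzero. Choose $a\in N_2$ with this leading term. It has degree $4m+4g-5$.

On this piece, the Chern roots of $E$ at a point are those of $F$, each repeated twice. So $\kappa_3$ acts as zero and $\kappa_2$ acts as $4\beta$. When $m=g$, Proposition 7 gives $\beta\in J$. In both cases, $\kappa a$ therefore lies in the part of the filtration with $m'\ge m+2>g$.

For such $m'$ we have $J=H^*(\mathcal B_{2,m'})$. By (3) and (4), the piece $(2,m')$ then vanishes in degrees below $2m'+6g-4\ge2m+6g$. In the two cases this lower bound is $8g$ and $8g-2$, while $\kappa a$ has degree $8g-1$ and $8g-3$. Hence $\kappa a=0$.

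Lift $a$ to $\tilde a\in A$. Then $b=\kappa\tilde a$ lies in $N_0$. Restrict this equation to a component of $\mathcal L^4$, which maps into the semistable locus. By Lemma 1, the coordinates of $b$ in an $R$-basis of $N_0$ are divisible by $\kappa$ in $\mathbb Q[y][\Delta^{-1}]$. By coprimality they are divisible by $\kappa$ in $R$.

Write $b=\kappa b'$ with $b'\in N_0$. Then $\tilde a-b'$ is nonzero and is killed by $\kappa$. So $H^*_{U(4)}(X_{U(4)})$ has $R$-torsion for every $g\ge1$. For $g\ge2$ there is torsion for both values of $c_1$, and Lemma 8 gives the statement for $SU(4)$.

Each remaining group $G$ in Theorem C contains a torus $S$ whose centralizer is isomorphic to $U(4)\times K$, with $K$ connected. Let $T\supset S$ be a maximal torus. By Borel localization,
$$\dim H^*(X_G^T)\le\dim H^*(X_G^S)\le\dim H^*(X_G),$$
and $X_G$ is equivariantly formal exactly when the outer terms agree. We have $X_G^S=X_{U(4)}\times X_K$, which is not equivariantly formal, so the first inequality is strict. ∎
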